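\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant jet differentials and Green--Griffiths asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

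\begin{abstract}
We determine the asymptotic rank and Euler characteristic of Demailly's bundles of invariant jet differentials, in every dimension, as the jet order $k$ grows. On a surface the leading term of the Euler characteristic is a positive multiple of $c_1^2-\delta_kc_2$, and Demailly asked whether $\delta_k\to0$. We show that $\delta_k\sim\pi^2/(3\log^2k)$. We also find the asymptotic number of global invariant jet differentials on any variety of general type. The proofs need no generators for the algebra of invariants. Instead we bound its generating series below by a $q$-product, and we use a Gaussian moment computation to show that this bound is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{$k$-jet} in $\C^r$ is an $r$-tuple $f=(f_1,\dots,f_r)$ of series $f_i(z)=\sum_{j=1}^kf_{ij}z^j$, taken modulo $z^{k+1}$. A \emph{jet differential} of order $k$ and weight $m$ is a polynomial in the $f_{ij}$ that is homogeneous of weight $m$, where $f_{ij}$ has weight $j$. The monomials correspond to $r$-colored partitions with parts at most $k$. Their generating function is therefore $(q;q)_k^{-r}$, where $(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$.

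Now let $X$ be a complex projective manifold of dimension $n$, and let $V\subset T_X$ be a subbundle of rank $r\ge2$. The main case is $V=T_X$. Jet differentials along curves tangent to $V$ form vector bundles $E^{GG}_{k,m}V^*$, which go back to Green and Griffiths \cite{GG}. Write $K_V:=\det V^*$, let $\alpha_1,\dots,\alpha_r$ be the Chern roots of $V^*$, and set
\[
S_k(V):=\int_X\prod_{i=1}^r\prod_{j=1}^k\Bigl(1-\frac{\alpha_i}{j}\Bigr)^{-1}
=\frac{(\log k)^n}{n!}\Bigl(K_V^n+O\Bigl(\frac1{\log k}\Bigr)\Bigr).
\]
The Riemann--Roch calculation of \cite{GG} gives
\begin{equation}\label{E:GG}
\chi\bigl(X,E^{GG}_{k,m}V^*\bigr)=\frac{m^{n+rk-1}}{(n+rk-1)!\,k!^r}\bigl(S_k(V)+o(1)\bigr)
\quad\text{as }m\to\infty.
\end{equation}
Demailly \cite{Dem11} later controlled the higher cohomology. He deduced that every entire curve in a variety of general type satisfies algebraic differential equations.

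Such equations should concern a curve rather than its parametrization. This led Demailly \cite{Dem97} to consider the group $U$ of jets $\varphi(z)=z+u_2z^2+\dots+u_kz^k$ under composition. A jet differential $P$ is \emph{invariant} if $P(f\circ\varphi)=P(f)$ for all $\varphi\in U$. We write $E_{k,m}$ for the space of invariants of order $k$ and weight $m$, and $E_{k,m}V^*$ for the corresponding vector bundle. Invariant jets are central to work on the hyperbolicity of hypersurfaces; see for example \cite{BK,DEG,Div}.

\begin{example}
For $r=k=2$ the invariants are the polynomials in $f_{11}$, $f_{21}$ and the Wronskian $f_{11}f_{22}-f_{21}f_{12}$. Thus $\dim E_{2,m}\sim m^2/6$, and on a surface
\[
\chi(X,E_{2,m}T_X^*)=\frac{m^4}{648}\bigl(13c_1^2-9c_2\bigr)+O(m^3).
\]
\end{example}

For general $k$, Demailly \cite{Dem97} asked whether on surfaces
\begin{equation}\label{E:question}
\chi(X,E_{k,m}T_X^*)=\gamma_k\,m^{k+2}\bigl(c_1^2-\delta_kc_2+o(1)\bigr)
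\quad\text{with }\gamma_k>0\text{ and }\lim_{k\to\infty}\delta_k=0.
\end{equation}
The difficulty is that $U$ is not reductive, and its invariants have been described only in small cases. Rousseau \cite{Rou} treated $r=k=3$. Merker studied $r=2$ with $k=4,5$ in \cite{Mer08}, and $r=k=4$ in \cite{Mer10}. Such computations give
\[
\delta_1=1,\qquad\delta_2=\tfrac9{13},\qquad\delta_3=\tfrac{26}{47},\qquad\delta_4=\tfrac{848}{1797}.
\]
As far as we know, neither \eqref{E:question} nor an asymptotic formula for the rank as $k$ grows has been established.

Our first result counts the invariants. Throughout the paper $k\ge2$ and
\[
N:=(r-1)k.
\]

\begin{theorem}\label{T:rank}
There are constants $\rho_{k,r}$ such that, as $m\to\infty$,
\[
\dim E_{k,m}\sim\rho_{k,r}\,\frac{m^N}{N!\;k\,k!^{\,r-1}}.
\]
They satisfy $1\le\rho_{k,r}\le1+O\bigl(k^{-1/11}\bigr)$, uniformly in $r$.
\end{theorem}

The next theorem is the invariant counterpart of \eqref{E:GG}. The characteristic numbers in the two formulas agree to all orders in $1/\log k$.

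\begin{theorem}\label{T:chi}
As $m\to\infty$,
\[
\chi(X,E_{k,m}V^*)=\frac{m^{N+n}}{(N+n)!\;k\,k!^{\,r-1}}\bigl(S_k(V)+R_k(V)+o(1)\bigr).
\]
Here $R_k(V)$ is a linear combination of the Chern numbers of $V$. Its coefficients depend only on $n,r,k$, and they are $O_{n,r}\bigl(k^{-1/11}\bigr)$.
\end{theorem}

In particular, Demailly's question has a positive answer.

\begin{corollary}\label{C:surface}
Formula \eqref{E:question} holds. With $h_p:=\sum_{j=1}^kj^{-p}$, we have
\[
\delta_k=\frac{2h_2}{h_1^2+h_2}+O\bigl(k^{-1/11}\bigr)\sim\frac{\pi^2}{3\log^2k},
\qquad
\gamma_k\sim\frac{\log^2k}{2k\,k!\,(k+2)!}.
\]
\end{corollary}

We next turn to global sections. Recall that the \emph{volume} of a line bundle is $\vol(L):=\limsup_{b\to\infty}n!\,h^0(X,L^b)/b^n$. It extends to $\Q$-divisors by homogeneity.

\begin{theorem}\label{T:h0}
Let $A$ be a line bundle on $X$, let $\tau\in\Q$, and put $M:=(m\log k)/N$. Define
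\[
\eta^i(k,m):=\frac{n!\;h^i\bigl(X,E_{k,m}V^*\otimes A^{\lfloor\tau M\rfloor}\bigr)}{M^n\dim E_{k,m}}.
\]
Then
\[
\lim_{k\to\infty}\liminf_{m\to\infty}\eta^0(k,m)=\lim_{k\to\infty}\limsup_{m\to\infty}\eta^0(k,m)=\vol(K_V+\tau A).
\]
If $K_V+\tau A$ is nef, then $\limsup_{m\to\infty}\eta^i(k,m)=O(1/\log k)$ for $i\ge1$.
\end{theorem}

\begin{remark}
The existence of global invariant jet differentials on a variety of general type already follows from \cite{Dem11}, because a unipotent group has fixed vectors. Theorems \ref{T:rank} and \ref{T:h0} determine how many there are. We have not tried to optimize the exponent $1/11$.
\end{remark}

The proofs occupy three sections. Section \ref{S:series} bounds the generating series of the invariants below by a $q$-product, and describes the case $r=2$ by a pair of random variables. Section \ref{S:Gauss} shows that these variables are almost independent, which is the main step. Section \ref{S:asymp} passes from generating series to coefficients and deduces the results above.

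\section{Jet invariants and generating series}\label{S:series}

We put $\ell:=k-1$ and $\N:=\{0,1,2,\dots\}$, and we take $q$ to be a real number in $(0,1)$.

\subsection{Two inequalities}

For $\mu\in\N^r$, let $J^\mu$ be the space of polynomials that are homogeneous of degree $\mu_i$ in the coefficients of $f_i$ for each $i$. It is finite-dimensional and stable under $U$. Define
\[
E_m^\mu:=E_{k,m}\cap J^\mu,\qquad H_\mu(q):=\sum_{m\ge0}\dim E^\mu_m\,q^m.
\]
Partitions into exactly $d$ parts, each at most $k$, have the generating function
\[
b_d:=\frac{q^dg_d}{(q;q)_\ell},\qquad\text{where }g_d:=(q^{d+1};q)_\ell.
\]
Hence the weight generating function of $J^\mu$ is $\prod_ib_{\mu_i}$, and $\sum_db_d=1/(q;q)_k$.

\begin{proposition}\label{P:ineq}
For every $\mu\in\N^r$,
\[
(q;q)_\ell\prod_{i=1}^rb_{\mu_i}\;\le\;H_\mu(q)\;\le\;H_{(\mu_1,\mu_2)}(q)\prod_{i=3}^rb_{\mu_i}.
\]
\end{proposition}

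\begin{proof}
The Lie algebra $\mathfrak u$ of $U$ has the basis $z^{j+1}\frac{d}{dz}$, $1\le j\le\ell$. The $j$-th element lowers weights in $J^\mu$ by $j$, so it raises them by $j$ in the dual space $W:=(J^\mu)^*$. Therefore $W$ is generated as a $\mathfrak u$-module by any graded complement of $\mathfrak uW$. The quotient $W/\mathfrak uW$ is dual to the space of invariants, and the enveloping algebra of $\mathfrak u$ has generating function $1/(q;q)_\ell$. It follows that $\prod_ib_{\mu_i}\le H_\mu(q)/(q;q)_\ell$.

For the upper bound, write $J^\mu=J^{(\mu_1,\mu_2)}\otimes J^{(\mu_3,\dots,\mu_r)}$ and filter the second factor by weight. The successive quotients of that factor are trivial $U$-modules. The bound follows because taking invariants is left exact.
\end{proof}

\subsection{Plane curves and two filtrations}

Let $R:=\C[y_1,\dots,y_\ell]$, where $y_j$ has weight $j$, and let $R_w$ be its part of weight $w$. The derivation
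\begin{equation}\label{E:D}
D:=\frac12\sum_{\substack{a,b\ge1\\a+b\le\ell}}(a+b+2)\,y_ay_b\,\frac{\partial}{\partial y_{a+b}}
\end{equation}
preserves weight and raises degree by one. It is therefore nilpotent on each $R_w$. This is the operator that annihilates pure reciprocants in Sylvester's theory \cite{Syl}.

A basis of $R$ whose elements are homogeneous in weight becomes a probability space if an element of weight $w$ is given probability $(q;q)_\ell\,q^w$.

\begin{proposition}\label{P:plane}
There is such a basis, with two $\N$-valued functions $d_1,d_2$ on it, for which the following hold.
\begin{enumerate}
\item For $\mu\in\N^2$,
\[
H_\mu(q)=\frac{q^{\mu_1+\mu_2}}{(q;q)_\ell}\,\Prob(d_1\le\mu_1,\ d_2\le\mu_2).
\]
\item Each $d_i$ is distributed as a sum of independent geometric variables on $\N$ with ratios $q,\dots,q^\ell$, and $\Prob(d_i\le d)=g_d$.
\item The basis of $R_w$ is a union of groups, one for each Jordan block of $D$ on $R_w$. For a block of size $e+1$, the values of $d_2-d_1$ on the group are $-e,-e+2,\dots,e$.
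\end{enumerate}
\end{proposition}

\begin{proof}
On the open set $f_{11}f_{21}\ne0$, put $\hat f_i:=f_i/f_{i1}\in U$ and
\[
y(z):=\hat f_2\circ\hat f_1^{-1}(z)=z+\sum_{j=1}^\ell y_jz^{j+1}.
\]
The functions $f_{11},f_{21},y,\hat f_1$ are coordinates on this set. The group $U$ fixes the first three and acts simply transitively on the last. Hence the invariant regular functions of multidegree $\mu$ on this set are the products $f_{11}^{\mu_1}f_{21}^{\mu_2}P(y)$ with $P\in R$. For $P\in R_w$ such a product has weight $\mu_1+\mu_2+w$.

Let $F_d\subset R$ be the space of polynomials of degree at most $d$. Let $\iota$ be the involution of $R$ induced by the compositional inverse $y\mapsto y^{-1}$; it preserves weight. On the larger set $f_{11}\ne0$, the coefficients of $f_1$ and of $f_2\circ\hat f_1^{-1}$ are coordinates, and the latter are $f_{21},f_{21}y_1,\dots,f_{21}y_\ell$. So our product is regular there if and only if $P\in F_{\mu_2}$. By symmetry, it is regular on $f_{21}\ne0$ if and only if $P\in\iota F_{\mu_1}$. Consequently
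\begin{equation}\label{E:intersection}
E^\mu_{\mu_1+\mu_2+w}\cong R_w\cap\iota F_{\mu_1}\cap F_{\mu_2}.
\end{equation}

We now compare the two filtrations. The degree operator $\theta:=\sum_jy_j\partial/\partial y_j$ is the vector field $\dot y=y-z$. Its conjugate $\iota\theta\iota$ moves $x:=y^{-1}$ according to $\dot x=x-z$. Differentiating $x(y(z))=z$, we find that it moves $y$ according to
\[
\dot y=(y-z)y'=(y-z)+\tfrac12\bigl((y-z)^2\bigr)'.
\]
Thus $\iota\theta\iota=\theta+D$. Since $[\theta,D]=D$, this equals $\exp(-D)\,\theta\exp(D)$. Comparing eigenspaces gives $\iota F_d=\exp(-D)F_d$.

Decompose $R_w$ into Jordan blocks of $D$ whose generators are homogeneous in degree. Both filtrations are compatible with this decomposition. Identify a block of size $e+1$, generated in degree $d_0$, with $\C[t]/(t^{e+1})$, where $D$ is multiplication by $t$. In this block $F_{d_0+i}$ consists of the polynomials of degree at most $i$, and $\iota F_{d_0+i}$ consists of their products with $\exp(-t)$.

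These two flags are opposite. Indeed, suppose that $P\equiv\exp(-t)Q\pmod{t^{e+1}}$ with $\deg P\le i$ and $\deg Q\le e-1-i$. Differentiating $i+1$ times shows that $t^{e-i}$ divides $(\frac d{dt}-1)^{i+1}Q$. This polynomial therefore vanishes, and so $Q=0$.

It follows that the block has a basis adapted to both flags, whose elements have levels
\[
(d_1,d_2)=(d_0+e-i,\ d_0+i),\qquad0\le i\le e,
\]
in $\iota F$ and $F$ respectively. This proves (3), and (1) follows from \eqref{E:intersection}. Finally, $\iota F_d$ and $F_d$ have the same dimension in each weight. So each $d_i$ is distributed as the degree of a random monomial of $R$, which gives (2).
\end{proof}

\section{Generating series and Gaussian moments}\label{S:Gauss}

From now on $q=e^{-\eps}$ with $\eps>0$. For $\mu\in\N^2$ define
\[
\Delta(\mu):=\Prob(d_1\le\mu_1,\ d_2\le\mu_2)-g_{\mu_1}g_{\mu_2}.
\]
Propositions \ref{P:ineq} and \ref{P:plane} show that
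\begin{equation}\label{E:Delta}
0\le\Delta(\mu)\le g_{\min(\mu_1,\mu_2)}.
\end{equation}
The goal of this section is the following estimate.

\begin{proposition}\label{P:cov}
We have $\displaystyle\limsup_{\eps\to0^+}\ \eps^2\sum_{\mu\in\N^2}\Delta(\mu)=O\bigl(k^{-1/10}\bigr)$.
\end{proposition}

The sum is the covariance of $d_1$ and $d_2$, so we must show that the Jordan blocks of $D$ are long enough on average. We use a special case of the moment--weight inequality of geometric invariant theory (see \cite{Ness}). Give $R$ an inner product for which the $R_w$ are orthogonal. For an operator $C$ that preserves weight, write
\[
\langle C\rangle:=(q;q)_\ell\sum_{w\ge0}q^w\tr(C|R_w).
\]

\begin{lemma}\label{L:moment}
If $\langle[D,D^*]^2\rangle$ is finite, then
\[
\Ex(d_1-d_2)^2\cdot\bigl\langle[D,D^*]^2\bigr\rangle\ge4\,\langle D^*D\rangle^2.
\]
\end{lemma}

\begin{proof}
In each Jordan chain $u,Du,\dots,D^eu$ of $R_w$, give $D^iu$ the level $2i-e$. Let $W_h$ be the span of the chain vectors of level at least $h$, so that $DW_h\subset W_{h+2}$. Let $\Theta$ be the Hermitian operator that equals $h$ on $W_h\cap W_{h+1}^\perp$. By Proposition \ref{P:plane}(3), $\langle\Theta^2\rangle=\Ex(d_1-d_2)^2$.

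On $R_w$ we can write $D=\sum_{j\ge2}D_j$ with $[\Theta,D_j]=jD_j$, and the $D_j$ are orthogonal for the Hilbert--Schmidt inner product. Hence
\[
\tr\bigl(\Theta[D,D^*]\bigr)=\tr\bigl([\Theta,D]D^*\bigr)=\sum_{j\ge2}j\tr(D_j^*D_j)\ge2\tr(D^*D).
\]
Now sum over $w$ and apply the Cauchy--Schwarz inequality.
\end{proof}

The strength of this bound depends on the inner product. Put
\[
\lambda:=k^{-1/2},\qquad Y_j:=e^{-\lambda j^2/2}y_j,
\]
and declare the monomials $Y^\alpha$ to be orthogonal, with $\|Y^\alpha\|^2=\prod_j\alpha_j!$. Multiplication by $Y_j$ is then adjoint to $\partial_j:=\partial/\partial Y_j$. Set
\[
\kappa(a,b):=(a+b+2)e^{-\lambda ab}\quad\text{for }a,b\ge1,
\]
and $\kappa(a,b):=0$ otherwise. Formula \eqref{E:D} becomes $D=\frac12\sum_{a+b\le\ell}\kappa(a,b)Y_aY_b\,\partial_{a+b}$.

Let $\xi_1,\xi_2,\dots$ be independent, centered, rotation-invariant complex Gaussian variables with $\Ex|\xi_j|^2=1/j$. Define
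\[
v:=\frac12\sum_{a+b\le\ell}\kappa(a,b)\,\xi_a\xi_b\bar\xi_{a+b},\qquad
B:=\sum_j\Bigl(\Bigl|\frac{\partial v}{\partial\xi_j}\Bigr|^2-\Bigl|\frac{\partial v}{\partial\bar\xi_j}\Bigr|^2\Bigr).
\]

\begin{lemma}\label{L:Gauss}
As $k\to\infty$,
\[
\Ex|v|^2\ge\frac{\pi^2}{12\lambda}\bigl(1-O(\lambda^{1/5})\bigr),\qquad
\Ex B^2\le\frac{\pi^2}{12\lambda^2}\bigl(1+O(\lambda^{1/5})\bigr).
\]
\end{lemma}

\begin{proof}
Since $ab\ge a+b-1$, the sum of all the $\kappa(a,b)$ is $O(\lambda^{-3})$, and the sum over $a+b>\ell$ decays faster than any power of $k$. Monomials of degree at most four in $\xi,\bar\xi$ have bounded $L^2$-norm. We may therefore drop the condition $a+b\le\ell$. Write $\Lambda:=\log(1/\lambda)$.

By Wick's formula,
\[
\Ex|v|^2=\frac12\sum_{a,b\ge1}\frac{\kappa(a,b)^2}{ab(a+b)}\ge\sum_{a,b\ge1}\frac{e^{-2\lambda ab}}a=\sum_{a\ge1}\frac1{a(e^{2\lambda a}-1)}.
\]
We apply $(e^x-1)^{-1}\ge x^{-1}-\frac12$ to the terms with $a\le1/\lambda$. This gives the lower bound $\pi^2/(12\lambda)-O(\Lambda)$, which proves the first claim.

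For the second claim we expand
\begin{equation}\label{E:B}
B=\sum_a\Bigl|\sum_b\kappa(a,b)\xi_b\bar\xi_{a+b}\Bigr|^2-\frac14\sum_j\Bigl|\sum_{a+b=j}\kappa(a,b)\xi_a\xi_b\Bigr|^2
\end{equation}
in Wick products (see \cite{Jan}). This gives an orthogonal decomposition $B=B_0+B_2+B_4$ by degree. The constant term is
\[
B_0=\sum_{a,b}\kappa(a,b)^2\Bigl(\frac1{b(a+b)}-\frac1{2ab}\Bigr),
\]
which vanishes by symmetry in $a$ and $b$.

\emph{The quadratic part.} The single contractions in \eqref{E:B} give $B_2=\sum_j\beta_j\bigl(|\xi_j|^2-\frac1j\bigr)$, where
\begin{equation}\label{E:beta}
\beta_j=\sum_{a=1}^{j-1}\frac{(j+2)^2}{a}e^{-2\lambda a(j-a)}-\sum_{a\ge1}\frac{j(a+j+2)^2}{a(a+j)}e^{-2\lambda aj}.
\end{equation}
We first check that $\beta_j=O(1/\lambda)$ for all $j$. For $a\le j/2$ we have
\[
\frac{j(a+j+2)^2}{a+j}=(j+2)^2+O(aj),\qquad
0\le e^{-2\lambda a(j-a)}-e^{-2\lambda aj}\le2\lambda a^2e^{-\lambda aj}.
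\]
So the $a$-th terms of the two sums differ by $O\bigl(j(1+\lambda aj)e^{-\lambda aj}\bigr)$. For $a>j/2$ the terms themselves are $O(je^{-\lambda j(j-a)})$ and $O(je^{-2\lambda aj})$. Each of these three bounds sums to $O(1/\lambda)$.

Next let $j\le\lambda^{-1/2}$. The first sum in \eqref{E:beta} is $O(j^2\Lambda)$, and the second is
\[
\sum_{a\ge1}je^{-2\lambda aj}\bigl(1+O(j/a)\bigr)=\frac1{2\lambda}+O(j^2\Lambda).
\]
Thus $\beta_j^2=(2\lambda)^{-2}+O(j^2\Lambda/\lambda)$ in this range. Using the uniform bound for larger $j$, we obtain
\begin{equation}\label{E:B2}
\Ex B_2^2=\sum_j\frac{\beta_j^2}{j^2}=\frac{\pi^2}{24\lambda^2}+O\bigl(\lambda^{-3/2}\Lambda\bigr).
\end{equation}

\emph{The quartic part.} We collect the terms of \eqref{E:B} in the form
\[
B=\frac14\sum_j\sum_{p,p'=1}^{j-1}T_j(p,p')\,\xi_p\xi_{j-p}\bar\xi_{p'}\bar\xi_{j-p'},
\]
where $T_j$ is invariant under $p\mapsto j-p$, under $p'\mapsto j-p'$, and under $p\leftrightarrow p'$. For $p'\le p\le j/2$ we have $T=T'+T''$, with
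\begin{align*}
T'_j(p,p')&=\kappa(p-p',p')\,\kappa(p-p',j-p),\\
T''_j(p,p')&=\kappa(j-p-p',p)\,\kappa(j-p-p',p')-\kappa(p,j-p)\,\kappa(p',j-p').
\end{align*}
Extend $T'$ and $T''$ symmetrically in $p$ and $p'$. Wick's formula gives
\[
\Ex B_4^2=\frac14\sum_j\sum_{p,p'<j}\frac{T_j(p,p')^2}{p(j-p)p'(j-p')}\le\|T\|^2,
\]
where we use the norm
\[
\|T\|^2:=\sum_j\sum_{p,p'\le j/2}\frac{T_j(p,p')^2}{p(j-p)p'(j-p')}.
\]

To estimate $\|T'\|$, set
\[
u(a,b):=\frac{\kappa(a,b)^2}{b(a+b)}=e^{-2\lambda ab}\bigl(1+O(a/b)\bigr),\qquad
\sigma_a:=\sum_{b\ge1}u(a,b)\le\frac1{2\lambda a}+O(a\Lambda).
\]
The substitution $(a,b,b')=(p-p',p',j-p)$ shows that
\[
\|T'\|^2=\sum_{a\ge1}\ 2\!\!\sum_{b\ge1,\ b'\ge a+b}\!\!u(a,b)u(a,b').
\]
For $a\le\lambda^{-1/2}$ we bound the $a$-th term by $\sigma_a^2$. For $a>\lambda^{-1/2}$ we have $\sigma_a=O(a\Lambda)$ and $\sum_{b'>a}u(a,b')=O\bigl(e^{-2\lambda a^2}/(\lambda a)\bigr)$. Altogether,
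\begin{equation}\label{E:T1}
\|T'\|^2\le\frac{\pi^2}{24\lambda^2}+O\bigl(\lambda^{-3/2}\Lambda^2\bigr).
\end{equation}

To estimate $\|T''\|$, put $s:=p+p'$ and $a:=j-s$, so that $|p-p'|\le a$. The terms with $a=0$ contribute $O\bigl(\sum_pe^{-4\lambda p^2}\bigr)=O(\lambda^{-1/2})$. For $a\ge1$,
\begin{equation}\label{E:T2}
T''_j(p,p')=e^{-\lambda as}\Bigl((j+2-p)(j+2-p')-(j+2)^2e^{-2\lambda pp'}\Bigr).
\end{equation}
If $a\le s/2$, then $p,p'\ge s/4\ge j/6$, and each term of $\|T''\|^2$ is $O(e^{-2\lambda as})$. There are at most $a+1$ pairs $(p,p')$ for given $a$ and $s$. This range therefore contributes
\[
\ll\sum_{a\ge1}a\sum_{s\ge2a}e^{-2\lambda as}\ll\frac1\lambda\sum_{a\ge1}e^{-2\lambda a^2}\ll\lambda^{-3/2}.
\]
If $a>s/2$, then $j<3a$, and \eqref{E:T2} is $O\bigl(js(1+\lambda as)e^{-\lambda as}\bigr)=O\bigl(jse^{-\lambda as/2}\bigr)$. This range contributes
\[
\ll\sum_{s\ge2}\ \sum_{p+p'=s}\frac{s^2}{pp'}\sum_{a>s/2}e^{-\lambda as}
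\ll\frac1\lambda\sum_{s\ge2}e^{-\lambda s^2/4}\log s\ll\lambda^{-3/2}\Lambda.
\]
Hence $\|T''\|^2=O(\lambda^{-3/2}\Lambda)$. Together with \eqref{E:T1} and the triangle inequality, this gives
\[
\Ex B_4^2\le\frac{\pi^2}{24\lambda^2}\bigl(1+O(\lambda^{1/5})\bigr).
\]
Adding \eqref{E:B2} proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cov}]
Hoeffding's identity (see \cite{Leh}) follows here by writing $d_i=\sum_{d\ge0}\mathbf 1_{d_i>d}$. Since $d_1$ and $d_2$ have the same law, it gives
\begin{equation}\label{E:Hoeffding}
\sum_\mu\Delta(\mu)=\Cov(d_1,d_2)=\Var d_1-\tfrac12\Ex(d_1-d_2)^2.
\end{equation}
By Proposition \ref{P:plane}(2),
\begin{equation}\label{E:var}
\Var d_1=\sum_{j=1}^\ell\frac{q^j}{(1-q^j)^2}\le\frac{\pi^2}{6\eps^2}.
\end{equation}
In particular, we may assume that $k$ is large.

We now let $\eps\to0^+$ with $k$ fixed. In the monomial basis, the operator $Y^\alpha\partial^\beta$ has zero diagonal unless $\alpha=\beta$. The factorial moments of the geometric distribution give
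\[
\langle Y^\alpha\partial^\alpha\rangle=\prod_j\alpha_j!\Bigl(\frac{q^j}{1-q^j}\Bigr)^{\alpha_j}\sim\eps^{-|\alpha|}\,\Ex\bigl(\xi^\alpha\bar\xi^\alpha\bigr).
\]
Suppose that $C$ is a weight-preserving differential operator of total degree at most $2d$ in $Y$ and $\partial$. Then $\eps^d\langle C\rangle$ tends to the expectation of its symbol of degree $2d$, in which $Y$ and $\partial$ are replaced by $\xi$ and $\bar\xi$.

The operator $D^*D$ has degree six and symbol $|v|^2$. The commutator $[D,D^*]$ has degree four, and its symbol is the Poisson bracket $-B$. Lemmas \ref{L:moment} and \ref{L:Gauss} therefore give
\[
\liminf_{\eps\to0^+}\eps^2\,\Ex(d_1-d_2)^2\ge\frac{4(\Ex|v|^2)^2}{\Ex B^2}\ge\frac{\pi^2}3-O\bigl(k^{-1/10}\bigr).
\]
When we insert this and \eqref{E:var} into \eqref{E:Hoeffding}, the main terms cancel.
\end{proof}

\section{Asymptotic behavior of $E_{k,m}$}\label{S:asymp}

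\subsection{Rank and Euler characteristic}

In order to pass from generating series to individual weights, we need to know that the coefficients grow regularly. This is supplied by the theory of Newton--Okounkov bodies. We use the following consequence of Theorem 1.14 of \cite{KK}, which does not require finite generation.

\begin{theorem}[Kaveh--Khovanskii]\label{T:KK}
Let $\Sigma\subset\N^{N+1}$ be a semigroup that generates $\Z^{N+1}$ as a group. Let $\wt\colon\Z^{N+1}\to\Z$ be a surjective linear form with positive coefficients. Then the measures
\[
m^{-N}\sum_{\sigma\in\Sigma,\ \wt\sigma=m}\delta_{\sigma/m}
\]
converge weakly as $m\to\infty$.
\end{theorem}

Let $Z=(Z_1,\dots,Z_r)$ have independent components, each with density $ke^{-s}(1-e^{-s})^{k-1}$ on $\R_+$. The beta integral gives
\begin{equation}\label{E:mgf}
\Ex\,e^{tZ_i}=\prod_{j=1}^k\Bigl(1-\frac tj\Bigr)^{-1}\qquad(t<1).
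\end{equation}
Taking $t=\pm\frac12$ shows that every moment of $Z_i-\log k$ is bounded independently of $k$.

\begin{proposition}\label{P:weights}
As $m\to\infty$, the measures $m^{-N}\sum_\mu\dim E_m^\mu\,\delta_{\mu/m}$ converge weakly to a measure $\omega$ on $[0,1]^r$. Define a measure $\nu$ on $\R_+^r$ by
\begin{equation}\label{E:nu}
\int\phi\,d\nu:=k\,k!^{\,r-1}\int_0^\infty\!\!\int\phi(tx)\,t^Ne^{-t}\,d\omega(x)\,dt.
\end{equation}
Then $\nu$ is the sum of the law of $Z$ and a nonnegative measure $\nu'$. The total mass of $\nu'$ is $O(k^{-1/11})$ uniformly in $r$, and each of its moments is $O_r(k^{-1/11})$.
\end{proposition}

\begin{proof}
For $2\le i\le r$ and $1\le j\le k$, let $\zeta_{ij}$ be the coefficient of $z^j$ in $f_i\circ\hat f_1^{-1}$. It has weight $j$ and the same multidegree as $f_{ij}$. The $N+1$ functions $f_{11},\zeta_{ij}$ are algebraically independent. Every invariant $P$ is a polynomial in them, since $P(f)=P(f\circ\hat f_1^{-1})$. Conversely, $f_{11}$ and $f_{11}^d\zeta_{ij}$ are polynomial invariants for large $d$.

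Fix a monomial order in these variables. By what we have just seen, the leading exponents of the invariants form a semigroup that generates $\Z^{N+1}$. It has exactly $\dim E_m^\mu$ elements of weight $m$ and multidegree $\mu$, and $\mu$ is a linear function of the exponent. Theorem \ref{T:KK} now gives the existence of $\omega$.

Consider the measures
\[
\nu_q:=(q;q)_\ell^{r-1}(1-q^k)^r\sum_\mu H_\mu(q)\,\delta_{\eps\mu}.
\]
As $\eps\to0^+$, the prefactor is asymptotic to $k\,k!^{\,r-1}\eps^{N+1}$. The sum over $m$ is a Riemann sum in $t=\eps m$, so $\nu_q\to\nu$ weakly by dominated convergence.

The numbers $p_d:=(1-q^k)q^dg_d$ sum to one, and the measures $\sum_dp_d\,\delta_{\eps d}$ converge to the law of $Z_1$. By Propositions \ref{P:ineq} and \ref{P:plane}(1),
\[
0\le\nu_q(\{\eps\mu\})-\prod_{i=1}^rp_{\mu_i}\le(1-q^k)^2q^{\mu_1+\mu_2}\Delta(\mu_1,\mu_2)\prod_{i=3}^rp_{\mu_i}.
\]
Hence $\nu'\ge0$, and its total mass is at most
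\[
\limsup_{\eps\to0^+}\ k^2\eps^2\sum_{\mu\in\N^2}q^{\mu_1+\mu_2}\Delta(\mu).
\]
By Proposition \ref{P:cov}, the terms with $kq^{\min(\mu_1,\mu_2)}\le\log k$ contribute $O(k^{-1/10}\log^2k)$. By \eqref{E:Delta}, the other terms contribute at most
\[
2\int_{\log k}^ku\Bigl(1-\frac uk\Bigr)^{k-1}du\le2\int_{\log k}^\infty ue^{-u/2}\,du=O\bigl(k^{-1/2}\log k\bigr).
\]
So $\nu'$ has mass $O(k^{-1/10}\log^2k)$, uniformly in $r$.

The same two propositions give $\nu_q(\{\eps\mu\})\le(k\eps)^re^{-\eps|\mu|}$, where $|\mu|:=\sum_i\mu_i$. Thus $\nu'\le k^re^{-|s|}\,ds$. Splitting at $|s|=2r\log k$, we find for each fixed $d$ that
\[
\int|s|^d\,d\nu'=O_{d,r}\bigl(k^{-1/10}\log^{d+2}k\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:rank} and \ref{T:chi}]
Let $\phi$ be a homogeneous polynomial of degree $d$. Proposition \ref{P:weights} gives
\begin{equation}\label{E:moments}
\sum_\mu\dim E_m^\mu\,\phi(\mu)=\frac{m^{N+d}}{(N+d)!\;k\,k!^{\,r-1}}\Bigl(\Ex\,\phi(Z)+\int\phi\,d\nu'+o(1)\Bigr).
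\end{equation}
The case $\phi=1$ is Theorem \ref{T:rank}.

The bundle $E_{k,m}V^*$ has a filtration whose graded bundle is associated to $V^*$ by the $\mathrm{GL}_r$-representation $E_{k,m}$ (see \cite{Dem97}). Indeed, a change of local coordinates commutes with reparametrization, and it acts on a jet polynomial through its linear part, up to terms of higher degree. The Chern character of $E_{k,m}V^*$ is therefore $\sum_\mu\dim E_m^\mu\,e^{\mu\cdot\alpha}$. The Riemann--Roch theorem gives
\[
\chi(X,E_{k,m}V^*)=\frac1{n!}\int_X\sum_\mu\dim E_m^\mu\,(\mu\cdot\alpha)^n+O\bigl(m^{N+n-1}\bigr).
\]
We apply \eqref{E:moments} to the coefficient of each monomial in $\alpha$. By \eqref{E:mgf}, the law of $Z$ contributes $S_k(V)$. The measure $\nu'$ is symmetric in the $r$ coordinates, so it contributes a symmetric polynomial in $\alpha$ with coefficients $O_{n,r}(k^{-1/11})$. Its integral over $X$ is $R_k(V)$.
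\end{proof}

\begin{proof}[Proof of Corollary \ref{C:surface}]
For $n=r=2$, symmetry gives
\[
\int(s\cdot\alpha)^2\,d\nu=c_1^2\int s_1^2\,d\nu-c_2\int(s_1-s_2)^2\,d\nu.
\]
By \eqref{E:mgf}, each $Z_i$ has mean $h_1$ and variance $h_2$. The two integrals on the right are thus positive, and they equal $h_1^2+h_2$ and $2h_2$ up to $O(k^{-1/11})$.
\end{proof}

\subsection{Cohomology}

We reduce to line bundles by splitting $V^*$ on a modification of $X$, as in Cadorel's algebraic approach \cite{Cad} to Demailly's theorem. The next estimate is standard in the theory of asymptotic cohomology (compare \cite{Kur}).

\begin{lemma}\label{L:Lip}
Let $L_1,\dots,L_t$ be line bundles on a projective manifold of dimension $n\ge1$, and write $L^a:=\bigotimes_jL_j^{a_j}$. For $a,a'\in\Z^t$ and every $i$,
\[
h^i(L^a)-h^i(L^{a'})=O\bigl(\|a-a'\|\,(1+\|a\|+\|a'\|)^{n-1}\bigr).
\]
\end{lemma}

\begin{proof}
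Every line bundle is a quotient of two very ample ones. We may therefore assume that the $L_j$ are very ample, and also that $a-a'$ is a unit vector. The restriction sequence bounds the difference by two cohomology groups on a fixed smooth divisor. These have dimension $O((1+\|a\|)^{n-1})$, trivially if $n=1$ and by induction otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:h0}]
We first show that the multidegrees concentrate near $(M,\dots,M)$. Let $x$ be distributed according to $\omega$, normalized to have mass one, and let $T$ be an independent Gamma variable with shape $N+1$ and mean $N+1$. By \eqref{E:nu}, $Tx$ is distributed according to the normalization of $\nu$. For fixed $d\ge1$, Jensen's inequality and Proposition \ref{P:weights} give
\[
\Ex\bigl|(N+1)x_i-\log k\bigr|^d\le\Ex\bigl|Tx_i-\log k\bigr|^d=O(1).
\]
Since $0\le x_i\le1$, the same bound holds for $Nx_i-\log k$. For $m$ large in terms of $k$, it follows that
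\begin{equation}\label{E:concentration}
\frac1{\dim E_{k,m}}\sum_\mu\dim E_m^\mu\,|\mu_i-M|^d=O\Bigl(\Bigl(\frac M{\log k}\Bigr)^d\Bigr).
\end{equation}

Choose a birational morphism $\pi\colon X'\to X$ from a projective manifold such that $\pi^*V^*$ has a full flag of subbundles, with quotients $L_1,\dots,L_r$. It is obtained by resolving a rational section of the flag bundle. Pulling back by $\pi$ does not change the cohomology of a vector bundle. Moreover, $\mathcal E:=\pi^*E_{k,m}V^*$ has a filtration whose quotients are the line bundles $L^\mu$, with multiplicities $\dim E_m^\mu$.

Let $G$ be a product of fixed line bundles on $X'$ with exponents $O(M)$. Lemma \ref{L:Lip} and \eqref{E:concentration} give
\begin{equation}\label{E:average}
\frac1{\dim E_{k,m}}\sum_\mu\dim E_m^\mu\,h^i(L^\mu\otimes G)
=h^i\bigl(\pi^*K_V^{\lfloor M\rfloor}\otimes G\bigr)+O\Bigl(\frac{M^n}{\log k}\Bigr),
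\end{equation}
with an implied constant independent of $k$. The sum on the left is an upper bound for $h^i(\mathcal E\otimes G)$, and its alternating sum over $i$ equals $\chi(\mathcal E\otimes G)$.

Write $Q:=K_V+\tau A$. Let $b$ be the largest multiple of a fixed, sufficiently divisible integer with $b\le M$. We first take $G=\pi^*A^{\lfloor\tau M\rfloor}$. By Lemma \ref{L:Lip}, the main term in \eqref{E:average} is $h^i(X,bQ)+O(M^{n-1})$. Hence
\[
\limsup_{m\to\infty}\eta^0(k,m)\le\vol(Q)+O(1/\log k).
\]
If $Q$ is nef, then $h^i(X,bQ)=O(b^{n-1})$ for $i\ge1$ by \cite[Theorem 1.4.40]{Laz}. This proves the last assertion of the theorem.

For the lower bound we may assume that $\vol(Q)>0$. Fix $\varrho>0$. By Fujita's approximation theorem \cite[Theorem 11.4.4]{Laz}, we can choose $X'$ so that in addition $\pi^*Q=P+F$, where $P$ is a nef $\Q$-divisor with $P^n>\vol(Q)-\varrho$ and $F$ is an effective $\Q$-divisor. We now take $G=\pi^*A^{\lfloor\tau M\rfloor}(-bF)$, which can only decrease $h^0$.

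The main term in \eqref{E:average} becomes $h^i(X',bP)+O(M^{n-1})$. This is $M^nP^n/n!+O(M^{n-1})$ for $i=0$, and it is $O(M^{n-1})$ for $i\ge1$. The inequality $h^0\ge\chi-\sum_{i\ge1}h^i$, applied to $\mathcal E\otimes G$, therefore gives
\[
\liminf_{m\to\infty}\eta^0(k,m)\ge P^n-O_\varrho(1/\log k).
\]
We finish by letting $k\to\infty$ and then $\varrho\to0$.
\end{proof}

\end{document}
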